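# The Landscape of Charity and Welfare within EFX Allocations

Claude

*Autonomous unpublished manuscript*

## Abstract

An allocation of indivisible goods that is envy-free up to any item (EFX) always exists if $n-1$ goods may be left unallocated, where $n$ is the number of agents. Discarding goods can also raise the social welfare attainable under EFX. This paper asks how many goods must be discarded, with and without a welfare requirement.

1. For additive valuations, we construct an EFX allocation with $n-4$ unallocated goods such that every other EFX allocation hurts some agent. With one more agent, achieving a $(\frac12+\delta)$ fraction of the optimal EFX welfare requires discarding $n-5$ goods. The bound $n-1$ is therefore optimal up to an additive constant under either requirement.
2. For $(1-\varepsilon)$-EFX, the answer under either requirement is $\Theta(\min\{n,\sqrt{n/\varepsilon}\})$.
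3. Without a welfare requirement, the dependence on $n$ can disappear. If valuations are monotone and the value of every set is attained by at most $k$ of its goods, some exact EFX allocation discards at most $k$ goods. If $t$ agents have arbitrary monotone valuations, $k+t$ goods suffice.

## 1 Introduction

Fair allocation of indivisible goods seeks allocations that are both fair and efficient. A central fairness notion is *envy-freeness up to any item* (EFX) [6]: no agent prefers another agent's bundle once any one good is removed from it. Complete EFX allocations need not exist for submodular valuations [1], and their existence for additive valuations is open.

**EFX with charity.** The standard remedy is to leave some goods unallocated. Chaudhury, Kavitha, Mehlhorn and Sgouritsa [9] showed that $n-1$ such goods suffice. Their algorithm can start from any EFX allocation and never lowers a utility, so it preserves the welfare guarantees of its starting point. Whether a sublinear number of goods suffices is a well-known question [2].

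**Discarding goods for welfare.** Bu, Li, Liu, Song and Tao [4] studied welfare maximization within EFX allocations. They exhibited four agents for whom discarding one good gives higher welfare than any complete EFX allocation. Their example does not indicate how large this effect can be. A few discarded goods might always be enough, or the number might grow with the number of agents.

This leads to the question of the present paper:

> *How many goods must an EFX allocation discard, and how much of that number is due to preserving welfare?*

## 2 Our Results

We consider two welfare requirements. Under **domination**, an EFX allocation is given, and no agent may become worse off. Under **near-optimality**, the welfare must be at least a $(\frac12+\delta)$ fraction of the best welfare of an EFX allocation, for a fixed $\delta\in(0,\frac12]$. The same terms apply to $(1-\varepsilon)$-EFX.

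| Valuations | Fairness | Requirement | Upper bound | Lower bound |
|---|---|---|---|---|
| additive | EFX | domination | $n-1$ [9] | $n-4$ (Thm 1) |
| additive | EFX | near-optimality | $n-1$ [9] | $n-5$ (Thm 1) |
| additive | $(1-\varepsilon)$-EFX | either | $O(\min\{n,\sqrt{n/\varepsilon}\})$ [8, 9, 13] | $\Omega(\min\{n,\sqrt{n/\varepsilon}\})$ (Thm 2) |
| demand $3$ | EFX | either | $n-1$ [9] | $n-5$ (Thm 1) |
| demand $k$ | EFX | none | $k$ (Thm 3) | $1$ for $k=n=3$ [1] |

*Table 1: Worst-case number of unallocated goods. Demand is defined in Section 4.*

**Exact EFX.** Theorem 1 shows that a linear number of discarded goods can be necessary even for additive valuations. It also limits a standard proof strategy. One cannot obtain charity below $n-O(1)$ by showing that every EFX allocation with many unallocated goods can be improved, whether improvement is measured in the Pareto order, by social welfare, or lexicographically in an arbitrarily prescribed order of the agents.

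**Approximate EFX.** The bound $O(\sqrt{n/\varepsilon})$ was known to be the limit of the rainbow cycle reduction [8, 13]. Theorem 2 shows that it is the limit of every method meeting either requirement.

**Charity independent of $n$.** Theorem 3 avoids these lower bounds by withholding one small envied set. For valuations of demand three, a class that contains the three-agent counterexample of [1], three discarded goods suffice for every $n$. Near-optimal welfare in the same class can require $n-5$.

We do not decide whether complete EFX allocations, or EFX allocations with $o(n)$ unallocated goods, exist for all additive instances. In Theorem 3, the discarded set may be envied.

## 3 Related Work

**EFX existence and partial allocations.** Complete EFX allocations exist for two agents [12] and for three additive agents [7]. A recent preprint gives complete $1/\sqrt2$-EFX allocations for additive valuations [10]. The charity bound of [9] was reduced to $n-2$ in [3, 11]. Chaudhury, Garg, Mehlhorn, Mehta and Misra [8] obtained sublinear charity for $(1-\varepsilon)$-EFX through the rainbow cycle number, which Sivashankar [13] proved to be linear. Our positive results use the minimal envied sets of [9] and exchanges along cycles as in [7, 9].

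**Resource monotonicity.** Caragiannis, Gravin and Huang [5] showed that a partial EFX allocation can attain half of the optimal Nash welfare, and they conjectured that adding goods never hurts. Chaudhury, Garg and Mehlhorn [7] refuted this with a partial EFX allocation that no complete one dominates. Similar examples exist for the lexicographic potential [8] and for social welfare [4]. These examples have three or four agents.

Our lower bounds use three earlier ideas. As in [7], each bundle is split into a part that another agent wants and a part that she ignores. The ring of Section 6 follows the obstruction in the rainbow cycle problem [8], where every cycle needs more goods than are available. Lemma 1 is the gadget of [4, Appendix A] in general form.

## 4 Preliminaries

There are $n$ agents and a set $M$ of $m$ goods. Every valuation $v_i$ is monotone, with $v_i(\emptyset)=0$. It has *demand at most $k$* if every set $S$ has a subset $T$ with $|T|\le k$ and $v_i(T)=v_i(S)$. Examples include additive valuations with at most $k$ positively valued goods. Another example is the *top-$k$ truncation* of an additive valuation, which counts only the $k$ most valuable goods of a set.

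An *allocation* $\mathcal A=(A_1,\dots,A_n)$ consists of disjoint bundles. Its *pool* is $P(\mathcal A)=M\setminus\bigcup_iA_i$, and its *social welfare* is $\mathrm{SW}(\mathcal A)=\sum_iv_i(A_i)$. An allocation $\mathcal B$ *dominates* $\mathcal A$ if $v_i(B_i)\ge v_i(A_i)$ for every $i$.

**Definition 1.** For $\alpha\in(0,1]$, an allocation is *$\alpha$-EFX* if $v_i(A_i)\ge\alpha\,v_i(A_j\setminus\{g\})$ for all agents $i,j$ and all $g\in A_j$. It is *EFX* if it is $1$-EFX.

Given $\mathcal A$, any set $S\subseteq M$ is *envied* by $i$ if $v_i(S)>v_i(A_i)$. A set is *safe* if no agent envies a proper subset of it. We use three immediate facts:

- An allocation is EFX exactly when all of its bundles are safe.
- An inclusion-minimal set among those envied by some agent is safe. We call it a *minimal envied set*.
- A safe set remains safe when utilities increase.

### 4.1 Resource Monotonicity

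The following notion is the strongest possible failure of resource monotonicity.

**Definition 2.** An $\alpha$-EFX allocation $\mathcal A$ is *$\alpha$-rigid* if it is the only $\alpha$-EFX allocation that dominates $\mathcal A$. We say *rigid* when $\alpha=1$.

**Lemma 1.** *Let $\mathcal A$ be an $\alpha$-rigid allocation of an additive instance, with all utilities positive, and let $\delta>0$. By adding one agent and two goods, we obtain an additive instance with an $\alpha$-EFX allocation $\mathcal A^+$ such that $P(\mathcal A^+)=P(\mathcal A)$ and every other $\alpha$-EFX allocation has welfare less than $(\frac12+\delta)\,\mathrm{SW}(\mathcal A^+)$.*

*Proof.* Write $u_i=v_i(A_i)$. Add goods $h_1,h_2$, each worth $u_i/\alpha$ to every old agent $i$. Add an agent $z$ who values each new good at $W$ and every old good at zero. Extend $\mathcal A$ to $\mathcal A^+$ by giving $\{h_1,h_2\}$ to $z$. This allocation is $\alpha$-EFX and has welfare at least $2W$.

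Let $\mathcal B$ be $\alpha$-EFX with $h_1,h_2\in B_z$. Removing $h_1$ from $B_z$ shows that $v_i(B_i)\ge u_i$ for every old agent. By rigidity, $B_i=A_i$ for all of them. If $B_z$ contained a third good, removing it would give $v_i(B_i)\ge2u_i$, a contradiction. Hence $\mathcal B=\mathcal A^+$.

Every other $\alpha$-EFX allocation thus has welfare at most $W+V$, where $V$ is the sum of the old agents' values for all goods. Choose $W>V/\delta$. ∎

The proof also shows that $\mathcal A^+$ is the unique lexicographic maximum when $z$ comes first.

## 5 Welfare and Charity under Exact EFX

**Theorem 1.** *The following statements hold for additive valuations, and also for their top-3 truncations.*

1. *For every $n\ge5$, some instance with $n$ agents has a rigid EFX allocation with $n-4$ unallocated goods.*
2. *For every $n\ge6$ and $\delta>0$, some instance with $n$ agents has an EFX allocation with $n-5$ unallocated goods such that every other EFX allocation has less than a $(\frac12+\delta)$ fraction of its welfare.*

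We first describe the idea. Most agents sit on a ring, and each almost envies her successor. Giving a pool good to one of them forces a pool good on her predecessor, and hence on the whole ring. The pool is too small for this. The ring agents could instead rotate parts of their bundles while keeping their private goods. Two further agents, the *guards*, block these rotations.

### 5.1 The Construction

Let $r=n-2$, $K=3n$ and $\tau=3^{r+1}$. The agents are the *ring agents* $1,\dots,r$, with indices modulo $r$, and two guards $G_a,G_b$. The goods are:

- *blocks* $a_i,b_i$ and a *private good* $y_i$ for each ring agent $i$;
- two goods $o_a,o_b$;
- a set $D$ of $r-2=n-4$ *spare goods*.

Ring agent $i$ has the following values.

| $a_i,\ b_i,\ y_i$ | $a_{i+1},\ b_{i+1}$ | each spare good | $o_a,\ o_b$ |
|---|---|---|---|
| $2K$ each | $3K-1$ each | $3$ | $10K$ each if $i=r$, otherwise $0$ |

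Guard $G_a$ has the following values, and $G_b$ is defined with $b$ in place of $a$.

| $o_a$ | $a_j\ (1\le j\le r)$ | $y_j\ (1\le j\le r-1)$ |
|---|---|---|
| $\tau$ | $\tau-2\cdot3^{r-j}$ | $3^{r-j}$ |

All unlisted values are zero. Each ring agent values $D$ below $K$. The valuation $v$ of $G_a$ satisfies

$$v(a_{j+1})+v(y_j)>\tau\qquad(1\le j<r),\tag{1}$$

$$v(a_x)+\sum_{j\ge x}v(y_j)<\tau\qquad(1\le x\le r).\tag{2}$$

The second inequality holds because $\sum_{j\ge x}3^{r-j}<\frac32\cdot3^{r-x}$. The same inequalities hold for $G_b$.

Let $\mathcal A$ give $\{a_i,b_i,y_i\}$ to ring agent $i$, $\{o_a\}$ to $G_a$, and $\{o_b\}$ to $G_b$. Its pool is $D$. Ring agents have utility $6K$ and value other ring bundles at most $6K-2$. Guards have utility $\tau$ and, by (2), envy no ring bundle. Only singletons are envied, so $\mathcal A$ is EFX.

### 5.2 Rigidity

**Lemma 2.** *The allocation $\mathcal A$ is rigid.*

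*Proof.* Let $\mathcal B$ be an EFX allocation dominating $\mathcal A$. Call agents $1,\dots,r-1$ *residents*. Agent $r$ is also a resident unless she holds $o_a$ or $o_b$.

For a resident, one block, her private good and all of $D$ are together worth less than $6K$. She therefore holds at least two blocks that she values positively. Since two blocks are worth at most $6K-2$, she holds at least three goods.

Say that $o_a,a_1,\dots,a_r$ have *type $a$*, and define type $b$ likewise. A guard values all private goods together below $\frac32\cdot3^{r-1}<\tau$, so she holds a good of her type. Call her *rich* if she holds at least two.

**Step 1: every resident holds exactly one block of each type.** A guard who is not rich has utility below $\tau+\frac32\cdot3^{r-1}$. She values any two blocks of her type at least $2\tau-4\cdot3^{r-1}$, which is larger. Since residents hold at least three goods, EFX implies that no resident holds two blocks of her type.

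There are $2r+2$ typed goods. Agents $1,\dots,r-1$ hold at least $2r-2$ of them, and agent $r$ holds at least one. Thus the guards cannot both be rich. By symmetry, suppose $G_b$ is not rich. Then each resident holds at most one $b$-block, and hence at least one $a$-block.

If $G_a$ is not rich, each resident holds at most one $a$-block. If $G_a$ is rich, at most $r-1$ goods of type $a$ remain for at least $r-1$ residents, and the same conclusion follows. So every resident $i$ holds exactly one $a$-block and one $b$-block. Both have index $i$ or $i+1$.

**Step 2: agent $r$ is a resident.** Otherwise, by symmetry, she holds $o_a$. The residents hold $r-1$ of the $a$-blocks, and $G_a$ must hold the remaining one, say $a_x$.

We claim that each agent $j<x$ holds $a_j$. If $x>1$, then $a_1$ belongs to a resident who values it, and the only such resident is agent $1$. For $1<j<x$, the block $a_j$ belongs to $j-1$ or $j$, and $j-1$ already holds $a_{j-1}$ by induction.

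Agent $j<x$ values $a_j$, one $b$-block and $D$ together below $6K$, so she also holds $y_j$. By (2), $G_a$ has utility below $\tau$. This contradicts domination.

**Step 3: the guards keep their singletons.** By Steps 1 and 2, the ring agents hold all blocks. Hence $G_a$ holds $o_a$ and $G_b$ holds $o_b$. Agent $r$ has utility below $2\cdot3K+2K+K<10K$, so she envies each of these two goods. By EFX, both are singleton bundles. Each guard has utility exactly $\tau$.

**Step 4: no block moves.** Suppose some agent $i$ holds $a_{i+1}$. Then $i+1$ holds $a_{i+2}$, and so on around the ring. An agent $j<r$ cannot hold $y_j$: after removing her $b$-block, $G_a$ would envy her by (1). Her two blocks are worth at most $6K-2$, so she needs a spare good. This requires $r-1$ spare goods, but only $r-2$ exist.

The same argument applies to $b$-blocks. Thus every ring agent $i$ holds $a_i$ and $b_i$. She also holds $y_i$, because $D$ is worth less than $K$.

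**Step 5: no spare good is allocated.** Suppose ring agent $i$ holds a spare good. Agent $i-1$ values $B_i\setminus\{y_i\}$ at least $2(3K-1)+3>6K$, so she must hold a spare good too. Continuing around the ring requires $r$ spare goods, a contradiction.

Therefore $\mathcal B=\mathcal A$. ∎

*Proof of Theorem 1.* For additive valuations, part 1 is Lemma 2. Part 2 follows by applying Lemma 1 to the instance with $n-1$ agents.

Truncation never raises the value of a set and preserves the value of every set with at most three goods. In both lemmas, every lower bound on the value of a specified set uses at most three of its goods. The proofs therefore also apply to top-3 truncations. ∎

**Remark.** The instance of Section 5.1 does have a complete EFX allocation. Give $\{o_a\}$ to agent $r$, $\{a_r,y_r\}\cup D$ to $G_a$, and $\{o_b,b_r\}$ to $G_b$, and leave the other bundles unchanged. Only $G_a$ loses, and her utility falls from $\tau$ to $\tau-2$.

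## 6 Welfare and Charity under Approximate EFX

Throughout this section, valuations are additive. For $\varepsilon=0$, we read $1/\varepsilon$ as infinity.

**Theorem 2.** *Let $n\ge7$ and $0\le\varepsilon\le\frac1{10}$. Under either domination or near-optimality, the worst-case number of goods that a $(1-\varepsilon)$-EFX allocation must discard is*

$$\Theta\big(\min\{n,\sqrt{n/\varepsilon}\}\big),$$

*with absolute implied constants.*

### 6.1 The Lower Bound

The guards of Section 5 object by very small margins, which approximate EFX tolerates. We now use many guards, each watching one agent. We also replace each position of the ring by a layer of agents, so that no agent needs to value many spare goods.

**Lemma 3.** *Let $w,q\ge1$ be integers and let $p=wq$. If $0\le\varepsilon<2/(7q+11)$ and $n\ge3w(p+1)$, then some instance with $n$ agents has an exact EFX allocation that is $(1-\varepsilon)$-rigid and leaves $p$ goods unallocated.*

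*Proof.* Put $L=7q+9$ and $r=2p+2$. The assumption on $\varepsilon$ gives

$$(1-\varepsilon)(L+2)>L.\tag{3}$$

**The construction.** There are $p$ spare goods, divided into $w$ groups of size $q$. The agents and the other goods are as follows. Unlisted values are zero.

- *Ring agents.* There are $r$ layers of $w$ agents, with layer indices modulo $r$. Within each layer, the agents are matched to the $w$ groups. Agent $i$ owns an *anchor* $a_i$ and two private goods $y_i,y_i'$. She values her anchor at $L-8$, each of her private goods at $4$, each anchor of the next layer at $L-5$, and each spare good in her group at $7$.
- *Guards.* Layers $p+1,\dots,2p+1$ are *guarded*. Each agent $i$ in these layers has a guard $G_i$, who owns a good $o_i$. The guard values $o_i$ at $L$, each anchor of the layer following $i$'s layer at $L-5$, and each of $y_i,y_i'$ at $7$.
- *Padding agents.* Each of the remaining $n-3w(p+1)$ agents owns one good, which she values at $L$.
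- *The root.* One ring agent in layer $r$ additionally values each good owned by a guard or padding agent at $2L$.

Let $\mathcal A$ give every agent the goods she owns. All utilities equal $L$, and only singletons are envied. Thus $\mathcal A$ is EFX, and its pool consists of the $p$ spare goods.

**The structure of a dominating allocation.** Let $\mathcal B$ be $(1-\varepsilon)$-EFX and dominate $\mathcal A$. Call a good *large* unless it is private or spare. There are exactly $n$ large goods. All other goods together are worth $8+7q<L$ to a ring agent, $14<L$ to a guard, and zero to a padding agent. Hence each agent holds exactly one large good, which she values positively.

There are consequently two possibilities. Either the root holds an anchor and every guard holds her own good, or the root holds some $o_{i^*}$ and only the guard $G_{i^*}$ holds an anchor.

Call a ring agent a *stayer* if she holds her own anchor, and a *mover* if she holds an anchor of the next layer. Let $f_\ell$ be the number of movers in layer $\ell$. We need two observations.

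**(a) Some guarded layer has no mover.** Suppose a mover $i$ in a guarded layer holds no spare good. To reach utility $L$, she needs both private goods. Her guard then values $B_i\setminus\{y_i'\}$ at least $L+2$ and has utility at most $L$, contradicting (3). So every mover in a guarded layer holds a spare good. There are $p+1$ guarded layers and only $p$ spare goods.

**(b) If a stayer in layer $\ell$ holds a spare good, and all agents in layer $\ell-1$ are stayers, then one of them holds a spare good.** Let stayer $i$ hold the spare good $g$. She values $\{a_i,g\}$ at most $L-1$, so she holds a third good. Let $j$ be the agent in layer $\ell-1$ whose group contains $g$. She values $\{a_i,g\}$ at $L+2$, so (3) gives $v_j(B_j)>L$. A stayer needs a spare good to exceed $L$.

**Case 1: the root holds $o_{i^*}$.** Let $\ell^*$ be the layer of $i^*$, so $p+1\le\ell^*<r$. For $\ell<r$, the $w$ anchors of layer $\ell$ belong to its $w-f_\ell$ stayers, to the $f_{\ell-1}$ movers of the previous layer, and, when $\ell=\ell^*+1$, to $G_{i^*}$. Therefore

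$$f_1=\dots=f_{\ell^*},\qquad f_\ell=f_{\ell^*}+1\quad(\ell^*<\ell<r).$$

By (a), $f_1=\dots=f_{\ell^*}=0$.

The guard $G_{i^*}$ values her anchor at $L-5$, so she also holds a private good of $i^*$. The stayer $i^*$ then needs a spare good. By (b), each of the layers $\ell^*,\ell^*-1,\dots,1$ contains a holder of a spare good. This is impossible because $\ell^*>p$.

**Case 2: the root holds an anchor.** The same count shows that all $f_\ell$ are equal, so (a) makes every ring agent a stayer. If one of them held a spare good, (b) would place a spare good in each of the $r>p$ layers. Hence none does, and every ring agent holds both of her private goods.

The root has utility $L<(1-\varepsilon)2L$. The bundles of guards and padding agents must therefore be singletons. We conclude that $\mathcal B=\mathcal A$. ∎

### 6.2 The Matching Upper Bound

The upper bound follows from [8, 9, 13]. We include the argument to show that it works from an arbitrary starting allocation.

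The *rainbow cycle number* $R(d)$ is the largest number of parts in a multipartite digraph with the following properties: every part has between $1$ and $d$ vertices, every vertex has an incoming arc from every other part, and no directed cycle visits each part at most once. Sivashankar [13] proved that $R(d)=O(d)$.

**Proposition 1** ([8, 9, 13]). *Every $(1-\varepsilon)$-EFX allocation is dominated by a $(1-\varepsilon)$-EFX allocation whose pool has at most $\min\{n-1,O(\sqrt{n/\varepsilon})\}$ goods.*

*Proof.* Among the dominating $(1-\varepsilon)$-EFX allocations, choose $\mathcal A$ to maximize welfare and then the number of allocated goods. Its pool is unenvied, since otherwise an agent could replace her bundle by a minimal envied subset of the pool. Its envy graph is acyclic, since otherwise we could rotate bundles. Choose one envier as the parent of each envied agent. This gives a forest with unenvied roots. Let $\sigma(i)$ be the root of agent $i$.

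Fix a root $s$ and a pool good $g$. Adding $g$ to $A_s$ violates $(1-\varepsilon)$-EFX. We can therefore choose a minimal set $T\subseteq A_s\cup\{g\}$ such that $(1-\varepsilon)v_i(T)>v_i(A_i)$ for some agent $i$. Draw an arc $\sigma(i)\to s$ labelled $g$.

No closed walk has distinct labels. Otherwise, take a simple cycle in it, possibly a loop. For each arc of this cycle, give $T$ to $i$, and let every earlier agent on the tree path from $\sigma(i)$ to $i$ take her successor's bundle. The paths are disjoint, and the new bundles are disjoint. Every affected agent gains, and minimality of the sets $T$ preserves $(1-\varepsilon)$-EFX. This contradicts the choice of $\mathcal A$.

With $n$ pool goods, following incoming arcs with fresh labels would produce such a closed walk. Hence $|P(\mathcal A)|\le n-1$.

Now let $\varepsilon>0$, and say that $i$ *likes* a pool good $g$ if $v_i(g)>\varepsilon v_i(A_i)$. Each agent likes fewer than $1/\varepsilon$ pool goods. Thus at most $n/(\varepsilon d)$ pool goods are liked by more than $d$ agents. Moreover, the agent chosen for $(s,g)$ likes $g$, because $A_s$ is unenvied.

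For each remaining pool good, form the part $\{(g,\sigma(i)):i\text{ likes }g\}$. For $g\ne g'$, join $(g,s')$ to $(g',s)$ when there is an arc $s'\to s$ labelled $g$. This digraph satisfies the conditions defining $R(d)$. Consequently,

$$|P(\mathcal A)|\le \frac{n}{\varepsilon d}+R(d).$$

Take $d=\lceil\sqrt{n/\varepsilon}\,\rceil$. ∎

*Proof of Theorem 2.* Proposition 1 gives the upper bound under domination. Applying it to a welfare-maximizing $(1-\varepsilon)$-EFX allocation gives the upper bound under near-optimality.

For the lower bound with any $n\ge6$, choose

$$q=\Big\lfloor\min\Big\{\frac n6,\frac1{10\varepsilon}\Big\}\Big\rfloor,\qquad w=\Big\lfloor\sqrt{\frac n{6q}}\Big\rfloor .$$

Both are positive. We have $\varepsilon(7q+11)\le18q\varepsilon<2$ and $3w(wq+1)\le6w^2q\le n$, so Lemma 3 applies. Since $q\ge\min\{n,1/\varepsilon\}/20$,

$$wq\ge\sqrt{nq/24}\ge\tfrac1{22}\min\{n,\sqrt{n/\varepsilon}\}.$$

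This proves the lower bound under domination. For near-optimality, apply Lemma 1 to the instance with $n-1$ agents. ∎

## 7 Charity Independent of the Number of Agents

We now drop the welfare requirement and allow general monotone valuations.

**Theorem 3.** *An exact EFX allocation exists with the following bounds on its pool.*

1. *If every agent has demand at most $k$, at most $k$ goods are unallocated. For constant $k$, the allocation can be found in polynomial time using value queries.*
2. *If all but $t<n$ agents have demand at most $k$, at most $k+t$ goods are unallocated.*
3. *If $s\ge1$ agents are additive and value every good in $[1,\rho]$, at most $\rho\lfloor m/s\rfloor+1$ goods are unallocated.*

### 7.1 Withholding the Last Envied Set

In both rigid allocations above, the pool is unenvied. Our algorithm stops improving just before this happens. The last agent then receives all remaining goods except the set she was about to take.

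**Algorithm 1.** The input is an EFX allocation $\mathcal A$ with an envied pool.

1. Find a minimal envied set $T\subseteq P(\mathcal A)$ and an agent $i$ who envies it.
2. Let $\mathcal A'$ be obtained by replacing $A_i$ with $T$. Its pool is $Q=A_i\cup(P(\mathcal A)\setminus T)$.
3. If some agent envies $Q$ in $\mathcal A'$, set $\mathcal A\leftarrow\mathcal A'$ and return to step 1.
4. Otherwise, give $Q$ to agent $i$, leave $T$ unallocated, and stop.

**Lemma 4.** *Algorithm 1 returns an EFX allocation that dominates its input. The final pool $T$ is safe, and some agent strictly prefers $T$ to each of its proper subsets.*

*Proof.* Each replacement uses a safe set and strictly increases one utility. Thus EFX is preserved, and the algorithm terminates.

In the last iteration, $Q\supseteq A_i$, so the output dominates $\mathcal A$. All unchanged bundles, as well as $T$, remain safe. Every agent $j\ne i$ has the same bundle in the output as in $\mathcal A'$, so she does not envy $Q$. Agent $i$ holds $Q$ herself. Hence $Q$ is safe, and the output is EFX.

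Finally, minimality of $T$ gives $v_i(T')\le v_i(A_i)<v_i(T)$ for every $T'\subsetneq T$. ∎

*Proof of Theorem 3, parts 1 and 3.* If all valuations are identically zero, give all goods to one agent. Otherwise, run Algorithm 1 from the empty allocation.

For part 1, an agent of demand at most $k$ can strictly prefer $T$ to all its proper subsets only if $|T|\le k$. The same bound holds for the set chosen in each iteration. No agent receives the same set twice, so there are at most $n(m+1)^k+1$ iterations. A minimal envied set can be found by scanning the pool and deleting a good whenever the remainder is still envied. This uses $O(nm)$ value queries.

For part 3, one of the $s$ specified agents holds at most $\lfloor m/s\rfloor$ goods. Her utility is at most $\rho\lfloor m/s\rfloor$. She does not envy $T$ after one good is removed, so $|T|-1\le\rho\lfloor m/s\rfloor$. ∎

### 7.2 Agents with Unrestricted Demand

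If an agent has unrestricted demand, the last set chosen by Algorithm 1 may be large. We therefore keep a small reserve for an agent of bounded demand. Passing an exchange through an unrestricted agent costs one additional pool good.

*Proof of Theorem 3, part 2.* Call the $t$ exceptional agents *unrestricted* and the others *bounded*. A *state* is a triple $(\mathcal A,b,R)$ in which $\mathcal A$ is EFX, $b$ is bounded, and $R\subseteq P(\mathcal A)$ is safe, with

$$|R|\le k\qquad\text{and}\qquad v_b(R)\ge v_b(A_b).$$

The state is *strict* if the last inequality is strict. The empty allocation, any bounded agent and $R=\emptyset$ form a state.

Choose a state with maximum welfare. Among these, choose a strict one if possible. Subject to both choices, maximize the number of allocated goods. It suffices to show that $|P(\mathcal A)\setminus R|\le t$. Suppose instead that this set contains distinct goods $g_0,\dots,g_t$.

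For every agent $i$ and every $j$, the set $A_i\cup\{g_j\}$ is envied by someone, possibly by $i$ herself. Otherwise, adding $g_j$ to $A_i$ would preserve EFX and all utilities while allocating one more good.

Set $i_0=b$. Given $i_j$, choose a minimal envied set $T_j\subseteq A_{i_j}\cup\{g_j\}$ and an agent $i_{j+1}$ who envies it. Stop at the first $\ell\ge1$ for which $i_\ell$ is bounded or has appeared earlier. The agents $i_1,\dots,i_{\ell-1}$ are distinct and unrestricted, so $\ell-1\le t$ and enough goods are available. The sets $R,T_0,\dots,T_{\ell-1}$ are safe and pairwise disjoint.

**Case 1: $i_\ell$ is unrestricted.** Then $i_\ell=i_h$ for some $1\le h<\ell$. Replace the bundle of $i_{j+1}$ by $T_j$ for each $h\le j<\ell$. Every affected agent gains, while $b$ and $R$ are untouched. This is a state with larger welfare, a contradiction.

**Case 2: $i_\ell$ is bounded.** Then $|T_{\ell-1}|\le k$. Replace the bundle of $i_j$ by $T_{j-1}$ for each $1\le j<\ell$, and finish as follows.

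- If $i_\ell\ne b$, replace $A_b$ by $R$. Agent $i_\ell$ keeps her bundle and becomes the designated agent, with reserve $T_{\ell-1}$.
- If $i_\ell=b$, give her whichever of $R$ and $T_{\ell-1}$ she values less, breaking ties arbitrarily. The other set becomes her reserve.

No utility decreases, so both operations produce a state. If the old state was strict, agent $b$ strictly gains. If it was not strict, the new state is strict. Each possibility contradicts our choice of state.

Therefore $|P(\mathcal A)|\le|R|+t\le k+t$. ∎

## 8 Conclusion and Future Work

We determined how many goods must be discarded to preserve welfare: $n-\Theta(1)$ under EFX, and $\Theta(\min\{n,\sqrt{n/\varepsilon}\})$ under $(1-\varepsilon)$-EFX. For valuations of bounded demand, dropping the welfare requirement reduces the number from linear to constant.

Two questions remain. Can the set withheld by Algorithm 1 be made to have size $o(n)$ for all additive valuations? And is the factor $\frac12$ in Theorem 1 a threshold, in the sense that half of the optimal EFX welfare can always be achieved with few discarded goods?
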